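\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sd}{{*}\mathrm{d}}
\newcommand{\low}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
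\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Regulators along arbitrary cycles]{Regulators of Siegel units and Eisenstein symbols along arbitrary cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Brunault's formula for the regulator of two Siegel units to an identity of meromorphic functions, valid in all weights. We deduce closed formulas for the regulators of all Deninger--Scholl elements along all Shokurov cycles and along closed cycles, and a version for arbitrary curves over number fields.
\end{abstract}

\maketitle

Building on work of W. Zudilin \cite{zudilin}, F. Brunault \cite{bru16} expressed the regulator of two Siegel units along the imaginary axis as an $L$-value at $s=0$ of an explicit modular form of weight $2$. In this article we prove a formula which contains his, holds in every weight and for every complex $s$, and requires no condition on the indices.

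Fix an integer $N\geq 1$. For $\tau=x+iy$ in the upper half-plane $\h$, put $q=e^{2\pi i\tau}$. For two smooth functions $f,g$ on $\h$, consider the Green form
\begin{equation*}
\omega(f,g)=f\,\sd g-g\,\sd f,\qquad \sd f=\partial_xf\,\dd y-\partial_yf\,\dd x.
\end{equation*}
The regulator form of two holomorphic units is $\eta(f,g)=\log|f|\,\dd\arg g-\log|g|\,\dd\arg f=\omega(\log|f|,\log|g|)$. For $a,b\in\Z/N\Z$ and integers $\alpha,\beta\geq0$, define
\begin{align*}
\E^{\alpha,\beta}_{a,b}(\tau,s)&=-\frac12\Bigl(\frac N\pi\Bigr)^{s/2}\Gamma\Bigl(\frac s2\Bigr)\sum_{\substack{(m,n)\equiv(a,b)\ (N)\\(m,n)\neq(0,0)}}m^\alpha n^\beta\frac{y^{s/2}}{|m\tau+n|^s},\\
e^{\alpha,\beta}_{a,b}(\tau)&=\kappa^\alpha_az^\beta_b+\kappa^\beta_bz^\alpha_a+\sum_{\substack{(m,n)\equiv(a,b)\ (N)\\ mn>0}}\sgn(m)\,m^\alpha n^\beta q^{mn}.
\end{align*}
Here $\kappa^\alpha_a$ is $1$ if $a=0$ and $\alpha=0$, and is $0$ otherwise. Moreover $z^\beta_b=-N^\beta\overline B_{\beta+1}(b/N)/(\beta+1)$, where $\overline B_r$ is the periodic Bernoulli function, with $\overline B_1(0)=0$. The first series continues meromorphically to $s\in\C$, and the second is a quasi-modular form of weight $\alpha+\beta+1$ on $\Gamma_1(N^2)$. For a $q$-series $F=\sum a_nq^n$, we write $L(F,s)=\sum_{n\geq1}a_nn^{-s}$ and $\Lambda(F,s)=N^s(2\pi)^{-s}\Gamma(s)L(F,s)$.

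\begin{thm}\label{main thm}
Let $a,b,c,d\in\Z/N\Z$, let $\alpha,\beta,\gamma,\delta\geq0$ be integers, and put
\begin{equation*}
F=(-1)^\gamma e^{\alpha,\delta}_{a,d}\,e^{\beta,\gamma}_{b,-c}+(-1)^\delta e^{\alpha,\delta}_{a,-d}\,e^{\beta,\gamma}_{b,c}.
\end{equation*}
Then we have the identity of meromorphic functions of $s$
\begin{equation}\label{main formula}
\int_0^{i\infty}\omega\bigl(\E^{\alpha,\beta}_{a,b}(\cdot,s),\E^{\gamma,\delta}_{c,d}(\cdot,s)\bigr)=\pi\Lambda(F,s),
\end{equation}
where the integral is regularized as in \S\ref{sec reg}. If neither $(a,b,\alpha,\beta)$ nor $(c,d,\gamma,\delta)$ is zero, then one may set $s=0$ under the integral sign, and the result is $\pi L'(F,0)$.
\end{thm}

\begin{remark}
For $(a,b)\neq(0,0)$ we have $\E^{0,0}_{a,b}(\tau,0)=\log|g_{a,b}(\tau)|$, where $g_{a,b}$ is the Siegel unit. So \cite[Thm 1]{bru16} is the case $\alpha=\beta=\gamma=\delta=0$, $s=0$. For $\alpha+\beta=r$, the functions $\E^{\alpha,\beta}_{a,b}(\tau,0)$ are the coordinates of Beilinson's Eisenstein symbol of weight $r+2$ \cite{beilinson}.
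\end{remark}

\begin{remark}
Some cases of higher weight, all with $s=0$, have been obtained by the Rogers--Zudilin method \cite{rz}. Brunault \cite[Thm 1.1]{bru17} integrates the Deninger--Scholl element $\Eis^{k_1,k_2,0}$ along the Shokurov cycle $X^k\{0,\infty\}$, $k=k_1+k_2$, with a restriction on the indices when $k_1$ or $k_2$ is $1$. W. Wang \cite{wang} extended this to the twisted elements $\Eis^{k_1,k_2,j}$; see also \cite{bz} for $K_4$. To our knowledge, the cycles $X^pY^{k-p}\{0,\infty\}$ with $0<p<k$ have been treated only in part, in \cite{wang}, by means of quasi-modular forms. These cycles are needed to determine the regulator (Remark \ref{rk delta}). The Rankin--Selberg method gives instead the pairing of the regulator with cusp forms \cite{ds}, \cite[\S9]{brown}.
\end{remark}

Our proof does not use the Rogers--Zudilin change of variables. We expand the Green form as a sum over integral $2\times2$ matrices. Each term is Poincar\'e dual to a geodesic, so that its integral is an intersection number, and the generating series of these numbers is $F$. Several ingredients have appeared in other contexts. The Green form is used in \cite{lz} to define periods of Maass forms, and the dual forms $\sin^s\theta\,\dd\theta$ are those of Kudla and Millson \cite{km}. Termwise computations of periods and their link with Rankin--Cohen brackets go back to \cite{kz,zagier91}. Intersection numbers of geodesics are related to Eisenstein series in \cite{bg,dpv,branchereau}.

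Section \ref{sec applications} contains four applications. The regulator of any $\Eis^{k_1,k_2,j}$ along any $X^pY^{k-p}\{0,\infty\}$ is an $L$-value of a sum of two Rankin--Cohen brackets (Theorem \ref{thm shokurov}). Its period along any closed cycle with coefficients in $\Sym^k$ is an $L$-value of an explicit holomorphic modular form (Corollary \ref{cor closed}). For Siegel units and a closed geodesic, this form comes from Hilbert Eisenstein series (Theorem \ref{thm geodesic}). Finally, the method needs no congruence condition, and this gives a formula for any two functions on any curve over $\overline\Q$ (Theorem \ref{thm curves}).

\section{Real analytic Eisenstein series}\label{sec real}

For a nonzero row vector $w=(m,n)$, put $w_\tau=m\tau+n$ and $\rho_w(\tau)=y^{1/2}/|w_\tau|$. We write $\langle w,w'\rangle=mn'-nm'$ for $w'=(m',n')$. We also put $\zeta_N=e^{2\pi i/N}$, $S=\sm0{-1}10$ and $T=\sm1101$.

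Let $\PP$ be the space of functions on $\Z^2$ spanned by the $m^\alpha n^\beta\phi_0(m,n)$, where $\phi_0$ is bounded and invariant under some subgroup of finite index of $\SL_2(\Z)$. Let $\PP_N$ be the subspace with basis $m^\alpha n^\beta\chi_{a,b}$, where $\chi_{a,b}$ is the characteristic function of the class $(a,b)$ modulo $N$. The larger space is needed only for \S\ref{sec curves}. The group $\SL_2(\Z)$ acts on both by $(\phi|h)(w)=\phi(wh^{-1})$. For $\phi\in\PP$ and $\Re s$ large, put
\begin{equation*}
\E_\phi(\tau,s)=-\frac12\Bigl(\frac N\pi\Bigr)^{s/2}\Gamma\Bigl(\frac s2\Bigr)\sum_{w\neq0}\phi(w)\rho_w(\tau)^s.
\end{equation*}
Since $\rho_w(h\tau)=\rho_{wh}(\tau)$ for $h\in\SL_2(\R)$, we have
\begin{equation}\label{eq equiv}
\E_\phi(h\tau,s)=\E_{\phi|h}(\tau,s)\quad(h\in\SL_2(\Z)),\qquad y^2(\partial_x^2+\partial_y^2)\E_\phi=\tfrac s2\bigl(\tfrac s2-1\bigr)\E_\phi.
\end{equation}

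We denote by $\sum^*_nf(n)$ the value at $t=0$ of the meromorphic continuation of $\sum_{n\neq0}f(n)|n|^t$. The Hurwitz zeta function satisfies $\zeta(-\beta,\xi)=-B_{\beta+1}(\xi)/(\beta+1)$ for $0<\xi\leq1$, which gives
\begin{equation}\label{eq hurwitz}
\sideset{}{^*}\sum_{n\equiv b}n^\beta=-\kappa^\beta_b,\qquad\sideset{}{^*}\sum_{n\equiv b}\sgn(n)n^\beta=2z^\beta_b.
\end{equation}

\begin{lem}\label{lem fourier}
Let $\phi=m^\alpha n^\beta\chi_{a,b}$. Then
\begin{equation*}
\E_\phi(\tau,s)=\mathsf A(\phi)\,y^{s/2}+\sum_{0\leq r\leq\beta/2}\mathsf B_r(\phi)\,(-x)^{\beta-2r}y^{1+2r-s/2}+R(\tau,s)
\end{equation*}
with
\begin{align*}
\mathsf A(\phi)&=-\frac12\Bigl(\frac N\pi\Bigr)^{s/2}\Gamma\Bigl(\frac s2\Bigr)\kappa^\alpha_a\sum_{0\neq n\equiv b}n^\beta|n|^{-s},\\
\mathsf B_r(\phi)&=-\frac1{2N}\Bigl(\frac N\pi\Bigr)^{s/2}\binom\beta{2r}\Gamma\Bigl(r+\frac12\Bigr)\Gamma\Bigl(\frac{s-1}2-r\Bigr)\sum_{0\neq m\equiv a}m^{\alpha+\beta}|m|^{1-s}.
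\end{align*}
The function $R$ is entire in $s$. Together with its derivatives, it decays exponentially as $y\to\infty$, locally uniformly in $(x,s)$. The functions $\mathsf A(\phi)$ and $\mathsf B_r(\phi)$ are meromorphic in $s$ with poles only at integers, and they are holomorphic at $s=0$ if $\phi(0)=0$.
\end{lem}

\begin{proof}
The terms with $m=0$ give $\mathsf A(\phi)y^{s/2}$. For $m\neq0$, apply Poisson summation in $n$. The substitution $n=m(yt-x)$ gives
\begin{equation*}
\int_\R n^\beta\rho_w^s\,\dd n=m^\beta|m|^{1-s}y^{1-s/2}\int_\R(yt-x)^\beta(1+t^2)^{-s/2}\,\dd t,
\end{equation*}
so the frequency zero gives the terms $\mathsf B_r(\phi)$. The other frequencies give
\begin{equation}\label{eq R}
R=-N^{s/2-1}\sqrt y\sum_{0\neq m\equiv a}\sum_{\ell\neq0}m^\alpha\zeta_N^{b\ell}\Bigl(\frac i{2\pi}\partial_\xi\Bigr)^\beta\Bigl(\Bigl|\frac\xi m\Bigr|^{\frac{s-1}2}K_{\frac{s-1}2}(2\pi|m\xi|y)e^{2\pi imx\xi}\Bigr)\Big|_{\xi=\ell/N},
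\end{equation}
and the claims on $R$ follow from the exponential decay of the Bessel function. The only possible pole at $s=0$ comes from $\Gamma(s/2)$ in $\mathsf A(\phi)$. By (\ref{eq hurwitz}) its residue is $\kappa^\alpha_a\kappa^\beta_b=\phi(0)$.
\end{proof}

Recall that for $(a,b)\neq(0,0)$ the Siegel unit is
\begin{equation*}
g_{a,b}=q^{\overline B_2(a/N)/2}\prod_{0\leq m\equiv a}(1-q^{m/N}\zeta_N^b)\prod_{0<m\equiv-a}(1-q^{m/N}\zeta_N^{-b}).
\end{equation*}

\begin{lem}\label{lem s=0}
Let $u\in(\Z/N\Z)^2$. If $u\neq0$, then $\E_{\chi_u}(\tau,0)=\log|g_u(\tau)|$. If $r\geq1$, $\lambda\in\R^2$ and $\phi(w)=\langle w,\lambda\rangle^r\chi_u(w)$, then for every $u$ we have
\begin{equation}\label{eq s=0}
\E_\phi(\tau,0)=-\frac{r!\,N^r}{2\pi(2\pi i)^r}\,y\sum_{p=0}^r\sum_{w\in\Z^2\setminus\{0\}}\zeta_N^{\langle u,w\rangle}\frac{\lambda_\tau^p\,\overline{\lambda_\tau}^{\,r-p}}{w_\tau^{p+1}\,\overline{w_\tau}^{\,r-p+1}}.
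\end{equation}
\end{lem}

\begin{proof}
The first assertion is Kronecker's limit formula. In our normalization, with $u=(a,b)$ and $s=0$, we have $\mathsf B_0=-\pi\overline B_2(a/N)$, and $\mathsf A=\log|1-\zeta_N^b|$ if $a=0$. The general term of (\ref{eq R}) becomes $-\frac1{2|\ell|}\zeta_N^{b\ell}e^{2\pi(im\ell x-|m\ell|y)/N}$. This is the expansion of $\log|g_u|$.

For the second assertion, put $Q(w)=|w_\tau|^2/y$ and $\vartheta(t)=\sum_w\phi(w)e^{-\pi tQ(w)/N}$, so that $\E_\phi=-\frac12\int_0^\infty\vartheta(t)t^{s/2}\frac{\dd t}t$. The function $e^{-\pi Q}$ is its own Fourier transform for the kernel $e^{-2\pi i\langle w,w'\rangle}$. Writing $\partial_\lambda$ for the derivative in $w$ along $\lambda$, Poisson summation gives
\begin{equation*}
\vartheta(t)=\frac1{Nt}\Bigl(\frac{-N}{2\pi i}\Bigr)^r\sum_{w\in\Z^2}\zeta_N^{\langle u,w\rangle}\partial_\lambda^re^{-\pi Q(w)/(Nt)}.
\end{equation*}
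The term $w=0$ is a multiple of $t^{-1-r/2}$, and omitting it gives the continuation of the Mellin transform to $\Re s<r+2$. At $s=0$ we may integrate term by term, since the integral of the absolute value of a term is $O(\|w\|^{-2-r})$. We get
\begin{equation*}
\E_\phi(\tau,0)=-\frac1{2\pi}\Bigl(\frac{-N}{2\pi i}\Bigr)^r\sum_{w\neq0}\zeta_N^{\langle u,w\rangle}\partial_\lambda^r\Bigl(\frac y{w_\tau\overline{w_\tau}}\Bigr),
\end{equation*}
and Leibniz's rule gives (\ref{eq s=0}).
\end{proof}

\section{Regularized integrals}\label{sec reg}

\begin{definition}
Let $\omega$ be a continuous $1$-form on the imaginary axis. Suppose that $\int_i^{i\infty}y^t\omega$ converges absolutely for $\Re t\ll0$ and that $\int_0^iy^t\omega$ converges absolutely for $\Re t\gg0$. Suppose also that, for some $\varepsilon>0$, they extend meromorphically to $\Re t<\varepsilon$ and $\Re t>-\varepsilon$ respectively, with no pole at $t=0$. We denote their values at $t=0$ by $\int_i^{i\infty}\omega$ and $\int_0^i\omega$, and the sum of these by $\int_0^{i\infty}\omega$.
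\end{definition}

This is linear in $\omega$, is compatible with $\tau\mapsto-1/\tau$, and agrees with the usual integral when the latter converges absolutely. It extends the regularization of \cite{bru17}. We have $\int_i^{i\infty}y^p\,\dd y=-1/(p+1)$ for $p\neq-1$.

We view $\Phi=\phi\otimes\psi\in\PP\otimes\PP$ as the function $\Phi(M)=\phi(w)\psi(w')$ of the matrix $M=\sm mn{m'}{n'}$ with rows $w,w'$. Put $\omega_\Phi=\omega(\E_\phi,\E_\psi)$, and extend by linearity. By (\ref{eq equiv}), the form $\omega_\Phi$ is closed and $h^*\omega_\Phi=\omega_{\Phi|h}$, where $(\Phi|h)(M)=\Phi(Mh^{-1})$. We call $\Phi\in\PP_N\otimes\PP_N$ \emph{regular} if it is a sum of tensors $\phi\otimes\psi$ with $\phi(0)=\psi(0)=0$.

\begin{lem}\label{lem merom}
Let $\Phi\in\PP_N\otimes\PP_N$. The integral $\int_0^{i\infty}\omega_\Phi$ exists for $s\notin\Z$ and defines a meromorphic function of $s\in\C$. If $\Phi$ is regular, this function is holomorphic at $s=0$, with value $\int_0^{i\infty}\omega_\Phi|_{s=0}$.
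\end{lem}

\begin{proof}
On the imaginary axis we have $\omega_{\phi\otimes\psi}=(\E_\phi\partial_x\E_\psi-\E_\psi\partial_x\E_\phi)\,\dd y$, and $\partial_x$ kills the terms in $y^{s/2}$. By Lemma \ref{lem fourier}, up to an exponentially small term, this form is a finite combination of
\begin{equation}\label{eq powers}
y^p\,\dd y\quad(p\in\Z,\ p\geq1),\qquad y^{p-s}\,\dd y\quad(p\in\Z,\ p\geq2).
\end{equation}
The coefficients and the remainder are meromorphic in $s$, and holomorphic at $0$ if $\Phi$ is regular. No exponent equals $-1$ when $s\notin\Z$ or $s=0$. This settles $\int_i^{i\infty}\omega_\Phi$, and we conclude using $\int_0^i\omega_\Phi=-\int_i^{i\infty}\omega_{\Phi|S}$.
\end{proof}

\section{Eisenstein series of arbitrary weight}

Let $D=q\frac{\dd}{\dd q}$. From the definition and $z^\beta_{-b}=(-1)^{\beta+1}z^\beta_b$, we get
\begin{equation}\label{eq sym}
e^{\alpha,\beta}_{a,b}=e^{\beta,\alpha}_{b,a}=(-1)^{\alpha+\beta+1}e^{\alpha,\beta}_{-a,-b},\qquad De^{\alpha,\beta}_{a,b}=e^{\alpha+1,\beta+1}_{a,b}.
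\end{equation}
We recall from \cite[\S5.3]{zagier123} that a quasi-modular form is uniquely a polynomial in $E_2=1-24\sum\sigma_1(n)q^n$ with modular coefficients. The derivation $\low=12\,\partial/\partial E_2$ kills exactly the modular forms, and $\low Df=D\low f+\ell f$ if $f$ has weight $\ell$.

\begin{lem}\label{lem quasi}
The series $e^{\alpha,\beta}_{a,b}$ is quasi-modular of weight $\alpha+\beta+1$ on $\Gamma_1(N^2)$. We have $\low e^{1,0}_{0,b}=\low e^{0,1}_{a,0}=-1/N$. In all other cases $\low e^{\alpha,\beta}_{a,b}=\alpha\beta\,e^{\alpha-1,\beta-1}_{a,b}$, which is read as $0$ if $\alpha\beta=0$.
\end{lem}

\begin{proof}
The series $e^{\ell-1,0}_{a,b}$ is denoted by $G^{(\ell)}_{a,b}$ in \cite[\S3]{bru17}, where it is shown to be modular of weight $\ell$ on $\Gamma_1(N^2)$, unless $\ell=2$ and $a=0$. In the remaining case, comparing $q$-expansions gives
\begin{equation*}
\sum_be^{1,0}_{0,b}(\tau)=-\frac N{12}E_2(N\tau),\qquad\sum_b\zeta_N^{bc}e^{1,0}_{0,b}(\tau)=-N(D\log g_{0,c})(N\tau)\quad(c\neq0).
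\end{equation*}
Hence $e^{1,0}_{0,b}+\frac1{12}E_2(N\tau)$ is modular. So is $NE_2(N\tau)-E_2(\tau)$, and therefore $\low e^{1,0}_{0,b}=-1/N$. The rest follows from (\ref{eq sym}) by induction on $\min(\alpha,\beta)$.
\end{proof}

For $r\in\Z$, let $e^{[r]}_{a,b}$ be $e^{r,0}_{a,b}$ if $r\geq0$ and $e^{0,-r}_{a,b}$ if $r\leq0$. It has weight $|r|+1$, and $e^{\alpha,\beta}_{a,b}=D^{\min(\alpha,\beta)}e^{[\alpha-\beta]}_{a,b}$. The Rankin--Cohen bracket of two quasi-modular forms of weights $\ell_1,\ell_2$ is
\begin{equation*}
[f,g]_\nu=\sum_{\mu=0}^\nu(-1)^\mu\binom{\nu+\ell_1-1}{\nu-\mu}\binom{\nu+\ell_2-1}\mu D^\mu f\,D^{\nu-\mu}g.
\end{equation*}
If $f$ and $g$ are modular, it is modular of weight $\ell_1+\ell_2+2\nu$, and cuspidal if $\nu>0$ \cite[\S5.2]{zagier123}.

\section{The computation}

Until the proof of Theorem \ref{main thm}, the number $s$ is real and large. For $M\in M_2(\Z)$ with $\det M\neq0$, put
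\begin{equation*}
\theta_M(\tau)=\arg\frac{m\tau+n}{m'\tau+n'}\in(-\pi,\pi),\qquad\varpi_M=\frac{|\sin\theta_M|^s\,\dd\theta_M}{\int_0^\pi\sin^s\theta\,\dd\theta}.
\end{equation*}

\begin{lem}\label{lem expand}
For $\Phi\in\PP\otimes\PP$ and $s$ large, we have
\begin{equation}\label{eq expand}
\omega_\Phi=\pi N^s(2\pi)^{-s}\Gamma(s)\sum_{\det M\neq0}\frac{\Phi(M)}{|\det M|^s}\,\varpi_M,
\end{equation}
with absolute and locally uniform convergence on $\h$. If $\xi_0,\xi_1\in\mathbf P^1(\R)$ and $M\xi_0,M\xi_1\notin\{0,\infty\}$, then along the geodesic from $\xi_0$ to $\xi_1$ we have
\begin{equation}\label{eq intersection}
\int_{\xi_0}^{\xi_1}\varpi_M=\frac12\sgn(\det M)\bigl(\sgn M\xi_0-\sgn M\xi_1\bigr).
\end{equation}
\end{lem}

\begin{proof}
The form $\dd\log\rho_w$ is locally bounded uniformly in $w$, so we may differentiate the series $\E_\phi$ term by term and multiply out. Since $\rho_{w'}/\rho_w=|M\tau|$, we have
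\begin{equation*}
\omega(\rho_w^s,\rho_{w'}^s)=s(\rho_w\rho_{w'})^s\,\sd\log|M\tau|.
\end{equation*}
This vanishes if $\det M=0$. Otherwise $\sd\log|M\tau|=\dd\theta_M$, and
\begin{equation}\label{eq sin}
\sin\theta_M=\frac{\Im(M\tau)}{|M\tau|}=\det M\cdot\rho_w\rho_{w'}.
\end{equation}
Now $s\int_0^\pi\sin^s\theta\,\dd\theta=2\sqrt\pi\,\Gamma(\frac{s+1}2)/\Gamma(\frac s2)$, and the duplication formula gives
\begin{equation}\label{eq dupl}
\frac14\Bigl(\frac N\pi\Bigr)^s\cdot2\sqrt\pi\,\Gamma\Bigl(\frac s2\Bigr)\Gamma\Bigl(\frac{s+1}2\Bigr)=\pi N^s(2\pi)^{-s}\Gamma(s).
\end{equation}
This proves (\ref{eq expand}). As $\tau\to\xi_i$, the angle $\theta_M$ tends to $0$ if $M\xi_i>0$, and to $\pi\sgn(\det M)$ if $M\xi_i<0$. This proves (\ref{eq intersection}).
\end{proof}

With the convention $\sgn0=0$, put
\begin{equation*}
\epsilon(M)=\tfrac12\bigl(\sgn(mn)-\sgn(m'n')\bigr).
\end{equation*}
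If $M$ has no zero entry, then $\epsilon(M)\neq0$ if and only if $mn'$ and $nm'$ have opposite signs. In that case
\begin{equation}\label{eq generic}
\epsilon(M)=\sgn(mn),\qquad\sgn(\det M)=\sgn(mn'),\qquad|\det M|=|mn'|+|nm'|.
\end{equation}

\begin{definition}\label{def theta}
For $\Phi\in\PP\otimes\PP$, we let
\begin{equation*}
\Theta_\Phi=\sum_{\det M\neq0}\Phi(M)\epsilon(M)q^{|\det M|},
\end{equation*}
with the following convention. If one entry of $M$ is zero, then $\det M$ does not depend on the diagonally opposite entry, and the sum over that opposite entry is taken in the sense of $\sum^*$.
\end{definition}

The next proof shows that these sums $\sum^*$ exist. By (\ref{eq generic}), each coefficient of $\Theta_\Phi$ is then a finite sum.

\begin{pro}\label{pro key}
For $\Phi\in\PP\otimes\PP$ and $s$ large, we have $\int_0^{i\infty}\omega_\Phi=\pi\Lambda(\Theta_\Phi,s)$.
\end{pro}

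\begin{proof}
We may assume that $\Phi(M)=m^\alpha n^\beta\phi_0(w)\cdot m'^\gamma n'^\delta\psi_0(w')$, with $\phi_0,\psi_0$ bounded and invariant under a subgroup of finite index. Let $k=\alpha+\beta+\gamma+\delta$ and take $s>4k+8$. We restrict the sum in (\ref{eq expand}) to $\tau=iy$ and split it according to the zero entries of $M$.

We have $|\partial_y\arg(n+imy)|\leq1/(2y)$, so (\ref{eq sin}) gives $|\det M|^{-s}|\varpi_M|\ll(\rho_w\rho_{w'})^s\,\dd y/y$. If $mn\neq0$, then $\rho_w^{-2}=m^2y+n^2/y$ is at least $2|mn|\geq\|w\|$ and at least $\max(y,1/y)$. Hence
\begin{equation}\label{eq bound}
\rho_w(iy)^s\leq\|w\|^{-s/4}\min(y,1/y)^{s/4}\qquad(mn\neq0).
\end{equation}

\emph{No zero entry.} By (\ref{eq bound}) we may integrate term by term. By (\ref{eq intersection}) and (\ref{eq generic}), we have $\int_0^{i\infty}\varpi_M=\epsilon(M)$.

\emph{Two zero entries.} Then $M$ is diagonal or antidiagonal, $\theta_M$ is constant on the axis, and $\epsilon(M)=0$.

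\emph{One zero entry.} Exchanging the rows changes the signs of $\varpi_M$ and $\epsilon(M)$. Moreover $\varpi_{MS}=S^*\varpi_M$ and $\epsilon(MS)=-\epsilon(M)$, while $S$ reverses the axis. So it suffices to treat
\begin{equation*}
\omega'=\sum_{m=0,\ nm'n'\neq0}\Phi(M)\,|nm'|^{-s}\varpi_M.
\end{equation*}
Here $\rho_w^s=|n|^{-s}y^{s/2}$, and (\ref{eq bound}) applies to $w'$. Thus $\int_0^iy^t\omega'$ is holomorphic for $\Re t>-s/2$.

Define $\vartheta\in(0,\frac\pi2)$ by $\tan\vartheta=|m'/n'|y$. Then $|\sin\theta_M|=\sin\vartheta$ and $\dd\theta_M=2\epsilon(M)\,\dd\vartheta$, so that
\begin{equation*}
\int_0^{i\infty}y^t\varpi_M=\epsilon(M)\Bigl|\frac{n'}{m'}\Bigr|^tJ(t),\qquad J(t)=\frac{\int_0^{\pi/2}\tan^t\vartheta\,\sin^s\vartheta\,\dd\vartheta}{\int_0^{\pi/2}\sin^s\vartheta\,\dd\vartheta}.
\end{equation*}
The function $J$ is holomorphic for $-s-1<\Re t<1$, and $J(0)=1$. Each $\varpi_M$ has constant sign on the axis. So Fubini's theorem applies in the strip $-s/2<\Re t<-k-1$, and gives
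\begin{equation}\label{eq strip}
\int_0^{i\infty}y^t\omega'=J(t)\sum_{n,m'\neq0}\frac{W_{n,m'}(t)}{|nm'|^s},\qquad W_{n,m'}(t)=|m'|^{-t}\sum_{n'\neq0}\Phi(M)\epsilon(M)|n'|^t.
\end{equation}
Choose $H\geq1$ such that $\psi_0$ is invariant under $T^H$. Then $\psi_0(m',\cdot)$ has period $L=H|m'|$, and
\begin{equation*}
W_{n,m'}(t)=n^\beta m'^\gamma L^\delta H^t\sum_{r=1}^Lc_r\,\zeta(-\delta-t,r/L),
\end{equation*}
where the $c_r$ do not depend on $t$ and are uniformly bounded. We use the identity $\zeta(z,\xi)=\xi^{-z}+\zeta(z,1+\xi)$. It shows that the entire function $(t+\delta+1)W_{n,m'}(t)$ is $O(|n|^k|m'|^{k+1+s/2})$, locally uniformly for $-s/2<\Re t<1$. So (\ref{eq strip}) continues term by term to this wider strip, with at most a pole at $t=-\delta-1$. Subtracting $\int_0^iy^t\omega'$, we get the continuation of $\int_i^{i\infty}y^t\omega'$. Hence the regularized integral of $\omega'$ exists and equals
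\begin{equation*}
\sum_{n,m'\neq0}|nm'|^{-s}\sideset{}{^*}\sum_{n'}\Phi(M)\epsilon(M).
\end{equation*}
Adding the three cases gives the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
We apply Proposition \ref{pro key} to
\begin{equation}\label{eq monomial}
\Phi(M)=m^\alpha n^\beta m'^\gamma n'^\delta\,\chi_{a,b}(m,n)\,\chi_{c,d}(m',n').
\end{equation}
With $(m,n,m',n')\equiv(a,b,c,d)$ understood, put
\begin{equation*}
P_\pm=\sum_{\pm mn'>0}\sgn(m)m^\alpha n'^\delta q^{|mn'|},\qquad Q_\pm=\sum_{\pm nm'>0}\sgn(n)n^\beta m'^\gamma q^{|nm'|}.
\end{equation*}
By (\ref{eq generic}) and (\ref{eq hurwitz}), we have
\begin{align*}
\Theta_\Phi={}&(P_+Q_-+P_-Q_+)+\kappa^\alpha_az^\delta_d(Q_--Q_+)+\kappa^\delta_dz^\alpha_a(Q_-+Q_+)\\
&+\kappa^\beta_bz^\gamma_c(P_--P_+)+\kappa^\gamma_cz^\beta_b(P_-+P_+).
\end{align*}
The five terms come from the matrices with no zero entry, with $m=0$, with $n'=0$, with $n=0$ and with $m'=0$. On the other hand
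\begin{equation*}
(\pm1)^\delta e^{\alpha,\delta}_{a,\pm d}=P_\pm\pm\kappa^\alpha_az^\delta_d+\kappa^\delta_dz^\alpha_a,\qquad(\pm1)^\gamma e^{\beta,\gamma}_{b,\pm c}=Q_\pm\pm\kappa^\beta_bz^\gamma_c+\kappa^\gamma_cz^\beta_b.
\end{equation*}
Multiplying out, we see that $F-\Theta_\Phi$ is a constant. This proves (\ref{main formula}) for large real $s$, hence for all $s$ by Lemma \ref{lem merom}. Under the last assumption of the theorem, $\Phi$ is regular. By the same lemma, $\Lambda(F,s)$ is then holomorphic at $0$, so that $L(F,0)=0$ and $\Lambda(F,0)=L'(F,0)$.
\end{proof}

\section{Applications}\label{sec applications}

We call the functions (\ref{eq monomial}) \emph{monomials}, of degree $\alpha+\beta+\gamma+\delta$. They form a basis of $\PP_N\otimes\PP_N$. Define a linear map $G$ by $G(\Phi)=(-1)^\gamma e^{\alpha,\delta}_{a,d}e^{\beta,\gamma}_{b,-c}$ on this basis, and put $\Phi^-(w,w')=\Phi(w,-w')$. Theorem \ref{main thm} says that $\int_0^{i\infty}\omega_\Phi=\pi\Lambda(G(\Phi+\Phi^-),s)$. By (\ref{eq sym}) we have $G(\det\cdot\,\Phi)=DG(\Phi)$. So if $j\geq0$ and $\det^j\Phi$ is regular, then
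\begin{equation}\label{eq twist}
\int_0^{i\infty}\omega_{\det^j\Phi}\big|_{s=0}=\pi L'\bigl(G(\Phi+(-1)^j\Phi^-),-j\bigr).
\end{equation}

\subsection{Shokurov cycles}

Let $N\geq3$, and let $E^r$ be the $r$-th fibre power of the universal elliptic curve over $Y(N)$. We follow the normalizations of \cite[\S\S4--6]{bru17}. We work on the component of $E^r(\C)$ which carries the Shokurov cycles of that article, with coordinates $(\tau;z_1,\dots,z_r)$. The other components and the translates of the cycles are reached by the action of $\GL_2(\Z/N\Z)$, which only permutes the indices $u\in(\Z/N\Z)^2$.

The regulator of the Eisenstein symbol $\Eis^r(u)\in H^{r+1}_{\mathcal M}(E^r,\Q(r+1))$ is represented by an $r$-form $\Eis^r_\DD(u)$ with the following properties \cite[\S5]{bru17}. For $r=0$ one assumes $u\neq0$, and $\Eis^0_\DD(u)=\frac2N\log|g_u|$. For $r\geq1$ we have, modulo $\dd\tau$ and $\dd\overline\tau$,
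\begin{equation}\label{eq EisD}
\Eis^r_\DD(u)\equiv-\frac{r!\,(r+2)}{2\pi N}\,y\sum_{p=0}^r\sum_{w\neq0}\frac{\zeta_N^{\langle u,w\rangle}}{w_\tau^{p+1}\,\overline{w_\tau}^{\,r-p+1}}\,\psi_p,
\end{equation}
where $\psi_p$ is the average of the forms obtained from $\dd z_1\wedge\dots\wedge\dd z_r$ by conjugating $r-p$ factors. Moreover $\dd\Eis^r_\DD(u)=\pi_r(\Eis^r_\hol(u))$. Here $\pi_r(\omega)=\frac12(\omega+(-1)^r\overline\omega)$, and $\Eis^r_\hol(u)$ is a holomorphic function of $\tau$ times $\dd\tau\wedge\dd z_1\wedge\dots\wedge\dd z_r$.

Let $k_1,k_2,j\geq0$, and put $k=k_1+k_2$ and $r_i=k_i+j$. Let $u=(a,b)$ and $v=(c,d)$ be such that $\Eis^{r_1}(u)$ and $\Eis^{r_2}(v)$ are defined. Pull these classes back to $E^{k_1+j+k_2}$ along the projections to the first $r_1$ and to the last $r_2$ factors. The Deninger--Scholl element $\Eis^{k_1,k_2,j}(u,v)\in H^{k+2}_{\mathcal M}(E^k,\Q(k+j+2))$ is the push-forward of their cup product along the middle $j$ factors \cite{ds,wang}. Its regulator is represented by
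\begin{equation}\label{eq cup}
\begin{split}
\Eis^{k_1,k_2,j}_\DD(u,v)=\frac1{(2\pi i)^j}\int_{E^j}\Bigl(&\Eis^{r_1}_\DD(u)\wedge\pi_{r_2+1}(\Eis^{r_2}_\hol(v))\\
&+(-1)^{r_1+1}\pi_{r_1+1}(\Eis^{r_1}_\hol(u))\wedge\Eis^{r_2}_\DD(v)\Bigr),
\end{split}
\end{equation}
where the fibres have their complex orientation. Put
\begin{equation*}
C=(-1)^{j(j-1)/2}\,\frac{(k_1+j+2)(k_2+j+2)}{2N^{k+2j+2}}\,(2\pi i)^{k+j+1}.
\end{equation*}

Let $\sigma$ be a path in $\h$, and let $\lambda=\lambda_1\otimes\dots\otimes\lambda_k$ with $\lambda_l\in\Z^2$. We denote by $\lambda\sigma$ the chain of points $(\tau;t_1(\lambda_1)_\tau,\dots,t_k(\lambda_k)_\tau)$ with $\tau\in\sigma$ and $0\leq t_l\leq1$, oriented by $(\tau,t_1,\dots,t_k)$. We attach to $\lambda$ the function
\begin{equation*}
\Phi_\lambda(M)=\chi_u(w)\chi_v(w')\prod_{l\leq k_1}\langle w,\lambda_l\rangle\prod_{l>k_1}\langle w',\lambda_l\rangle.
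\end{equation*}
Both notations extend linearly in $\lambda$. Put $X=(1,0)$ and $Y=(0,1)$, and let $X^pY^{k-p}\in\Sym^k\Q^2$ be the average of the $\binom kp$ tensor products of $p$ copies of $X$ and $k-p$ copies of $Y$. This defines the Shokurov cycle $X^pY^{k-p}\{0,\infty\}$. Integrals over it are taken first in the $t_l$, then in $\tau$ as in \S\ref{sec reg}.

\begin{lem}\label{lem dictionary}
The function $\det^j\Phi_\lambda$ is regular, and
\begin{equation*}
\int_{\lambda\sigma}\Eis^{k_1,k_2,j}_\DD(u,v)=(-1)^{k_1}\frac C\pi\int_\sigma\omega_{\det^j\Phi_\lambda}\big|_{s=0}.
\end{equation*}
\end{lem}

\begin{proof}
The function has degree $r_1$ in $w$ and degree $r_2$ in $w'$. Since $u\neq0$ if $r_1=0$ and $v\neq0$ if $r_2=0$, it is regular.

Write $z_l=\xi_l\tau+\xi'_l$ with $\xi_l,\xi'_l$ real, and put $\ell_l(w)=m\,\dd\xi'_l-n\,\dd\xi_l$. The period of $\ell_l(w)$ along the loop $\lambda_l$ is $\langle w,\lambda_l\rangle$. Expand
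\begin{equation*}
\chi_u(w)\,\ell_1(w)\wedge\dots\wedge\ell_r(w)=\sum_I\phi_I(w)\,\nu_I,
\end{equation*}
where $\nu_I$ runs through the products whose $l$-th factor is $\dd\xi_l$ or $\dd\xi'_l$. Put $f_I=\E_{\phi_I}(\cdot,0)$, which is real, and $c_r=(r+2)(2\pi i)^r/N^{r+1}$. Comparing (\ref{eq EisD}) with Lemma \ref{lem s=0} and polarizing, we get $\Eis^r_\DD(u)\equiv c_r\sum f_I\nu_I$ modulo $\dd\tau,\dd\overline\tau$.

We may write $\Eis^r_\hol(u)=c_r\sum\omega_I\wedge\nu_I$ with $\omega_I$ holomorphic on $\h$. Integrating the relation $\dd\Eis^r_\DD=\pi_r(\Eis^r_\hol)$ over products of loops in the fibres gives $\Re\,\omega_I=\dd f_I$. Hence $\omega_I=\dd f_I+i\,\sd f_I$, and $\pi_{r+1}(\Eis^r_\hol(u))=ic_r\sum\sd f_I\wedge\nu_I$.

Above a path, the terms of $\Eis_\DD$ containing $\dd\tau$ or $\dd\overline\tau$ do not contribute to (\ref{eq cup}). Denoting by $f'_J,\nu'_J$ the data for $v$, the integrand of (\ref{eq cup}) is therefore
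\begin{equation*}
(-1)^{r_1}ic_{r_1}c_{r_2}\sum_{I,J}\omega(f_I,f'_J)\wedge\nu_I\wedge\nu'_J.
\end{equation*}
The integral of $\ell_l(w)\wedge\ell_l(w')$ over the elliptic curve is $-\det M$. So integration over the middle factors produces $(-1)^{j(j-1)/2}(-\det M)^j$, and integration over the $t_l$ produces $\Phi_\lambda$. Finally $(-1)^{j(j-1)/2}i(2\pi i)^{-j}c_{r_1}c_{r_2}=C/\pi$.
\end{proof}

Together with (\ref{eq twist}), this evaluates the regulator along $\lambda\{0,\infty\}$ for every tensor $\lambda$. For symmetric tensors the result takes the following form.

\begin{thm}\label{thm shokurov}
Let $0\leq p\leq k$ and $\nu=\min(k_1,k_2,p,k-p)$. Then
\begin{equation*}
\int_{X^pY^{k-p}\{0,\infty\}}\Eis^{k_1,k_2,j}_\DD(u,v)=(-1)^{\max(0,k_1-p)}\binom k\nu^{-1}C\,L'(F,-j),
\end{equation*}
where
\begin{equation*}
F=(-1)^{k_2}\bigl[e^{[k_1-p]}_{a,d},e^{[p-k_2]}_{b,-c}\bigr]_\nu+(-1)^j\bigl[e^{[k_1-p]}_{a,-d},e^{[p-k_2]}_{b,c}\bigr]_\nu.
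\end{equation*}
The series $F$ is quasi-modular of weight $k+2$ on $\Gamma_1(N^2)$, with rational coefficients. If none of the four series is of the form $e^{1,0}_{0,*}$ or $e^{0,1}_{*,0}$, then $F$ is modular, and is a cusp form when $\nu>0$.
\end{thm}

\begin{proof}
We have $\langle w,X\rangle=-n$ and $\langle w,Y\rangle=m$. For $\lambda=X^pY^{k-p}$, this gives
\begin{equation*}
\Phi_\lambda=(-1)^p\sum\frac{k_1!\,k_2!\,p!\,(k-p)!}{k!\,\alpha!\,\beta!\,\gamma!\,\delta!}\,m^\alpha n^\beta m'^\gamma n'^\delta\chi_u(w)\chi_v(w'),
\end{equation*}
where the sum is over $\alpha+\beta=k_1$, $\gamma+\delta=k_2$, $\beta+\delta=p$. The differences $\alpha-\delta=k_1-p$ and $\beta-\gamma=p-k_2$ are fixed. Let $d_1,d_2$ be their absolute values. The four numbers $(k\pm d_1\pm d_2)/2$ are $k_1,k_2,p,k-p$ in some order, so they are also $\nu,\nu+d_1,\nu+d_2,k-\nu$. The sum is indexed by $\mu=\min(\alpha,\delta)\in\{0,\dots,\nu\}$, and $\min(\beta,\gamma)=\nu-\mu$. It follows that
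\begin{equation*}
\frac{k_1!\,k_2!\,p!\,(k-p)!}{k!\,\alpha!\,\beta!\,\gamma!\,\delta!}=\binom k\nu^{-1}\binom{\nu+d_1}{\nu-\mu}\binom{\nu+d_2}\mu.
\end{equation*}
Moreover $e^{\alpha,\delta}=D^\mu e^{[k_1-p]}$, $e^{\beta,\gamma}=D^{\nu-\mu}e^{[p-k_2]}$ and $\delta=k_2-\gamma=\mu+\max(0,p-k_1)$. Therefore
\begin{equation*}
G(\Phi_\lambda+(-1)^j\Phi_\lambda^-)=(-1)^{p+\max(0,p-k_1)}\binom k\nu^{-1}F.
\end{equation*}
The formula now follows from Lemma \ref{lem dictionary} and (\ref{eq twist}). The last assertions follow from Lemma \ref{lem quasi}.
\end{proof}

For $p=k$ and $j=0$ we recover \cite[Thm 1.1]{bru17}, with the same constant and without the restriction on the indices.

\begin{remark}\label{rk delta}
Take $(k_1,k_2,j)=(2,8,0)$ and $u=v=0$. By (\ref{eq sym}), $e^{[r]}_{0,0}=0$ for even $r$. So the regulator vanishes along $X^{10}\{0,\infty\}$, $Y^{10}\{0,\infty\}$ and all their translates. On the other hand $e^{[-3]}_{0,0}=\frac{N^3}{120}E_4(N^2\tau)$ and $[E_4,E_4]_2=4800\,\Delta$, so that
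\begin{equation*}
\int_{X^5Y^5\{0,\infty\}}\Eis^{2,8,0}_\DD(0,0)=\frac{8\,(2\pi i)^{11}}{27N^2}\,L'(\Delta,0)\neq0.
\end{equation*}
\end{remark}

\subsection{Closed cycles}

The forms $\omega_\Phi$ need not extend to the cusps. Their periods therefore involve horocycles as well as modular symbols. For any $N\geq1$, define linear maps on $\PP_N\otimes\PP_N$ by $G_S=-G$ and, for a monomial $\Phi$,
\begin{equation*}
G_T(\Phi)=\frac{(-1)^\gamma\kappa^\alpha_a}{N(\delta+1)}\,e^{\beta,\gamma+\delta+1}_{b,-c}-\frac{(-1)^\beta\kappa^\gamma_c}{N(\beta+1)}\,e^{\alpha+\beta+1,\delta}_{a,d}.
\end{equation*}
The matrices $S$ and $T$ generate $\SL_2(\Z)$ as a monoid. For every other $h$, fix a word $h=t_1\cdots t_\ell$ in $S$ and $T$, and put $G_h(\Phi)=\sum_lG_{t_l}(\Phi|t_1\cdots t_{l-1})$. Let Cayley's operator $\Omega=\partial_m\partial_{n'}-\partial_n\partial_{m'}$ act on the polynomial factor of the monomials. It commutes with the action of $\SL_2(\Z)$.

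\begin{thm}\label{thm closed}
Let $h_1,\dots,h_r\in\SL_2(\Z)$, and let $\Phi_1,\dots,\Phi_r$ be rational combinations of monomials of degree $k$ such that $\sum_l(\Phi_l|h_l-\Phi_l)=0$. Let $j\geq0$ and $F=\sum_lG_{h_l}(\Phi_l+(-1)^j\Phi_l^-)$. Then for every $\tau_0\in\h$ we have
\begin{equation}\label{eq closed}
\sum_l\int_{\tau_0}^{h_l\tau_0}\omega_{\det^j\Phi_l}=\pi\Lambda(D^jF,s).
\end{equation}
If $\Omega\Phi_l=0$ for all $l$, then $F$ is a modular form of weight $k+2$ on $\Gamma_1(N^2)$ with rational coefficients.
\end{thm}

\begin{proof}
We may assume $s\notin\Z$. Let $U_\Phi(\tau)=\int_i^\tau\omega_\Phi-\int_i^{i\infty}\omega_\Phi$. Then $I_h(\Phi)=U_\Phi(h\tau)-U_{\Phi|h}(\tau)$ does not depend on $\tau$, and
\begin{equation}\label{eq cocycle}
I_{hh'}(\Phi)=I_h(\Phi)+I_{h'}(\Phi|h),\qquad\int_{\tau_0}^{h\tau_0}\omega_\Phi=I_h(\Phi)+U_{\Phi|h-\Phi}(\tau_0).
\end{equation}
We claim that $I_h(\Phi)=\pi\Lambda(G_h(\Phi+\Phi^-),s)$. It suffices to check this for $h=S$ and $h=T$, and for a monomial $\Phi=\phi\otimes\psi$. Taking $\tau=i$ gives $I_S(\Phi)=-\int_0^{i\infty}\omega_\Phi$, so the case $h=S$ is Theorem \ref{main thm}. Next,
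\begin{equation*}
I_T(\Phi)=U_{\Phi-\Phi|T}(iy)-\int_0^1(\E_\phi\partial_y\E_\psi-\E_\psi\partial_y\E_\phi)(x+iy)\,\dd x.
\end{equation*}
Up to exponentially small terms, the right hand side is a finite sum of powers of $y$. We take the coefficient of $y^0$. The first term does not contribute, by (\ref{eq powers}). So Lemma \ref{lem fourier} gives
\begin{equation*}
I_T(\Phi)=(s-1)\Bigl(\frac{(-1)^\delta}{\delta+1}\mathsf A(\phi)\mathsf B_0(\psi)-\frac{(-1)^\beta}{\beta+1}\mathsf A(\psi)\mathsf B_0(\phi)\Bigr).
\end{equation*}
By (\ref{eq dupl}), we have
\begin{equation*}
(s-1)\mathsf A(\phi)\mathsf B_0(\psi)=\frac{\pi\kappa^\alpha_a}N\Lambda\bigl(e^{\beta,\gamma+\delta+1}_{b,c}+(-1)^{\gamma+\delta}e^{\beta,\gamma+\delta+1}_{b,-c},s\bigr),
\end{equation*}
and similarly with $\phi$ and $\psi$ exchanged. With (\ref{eq sym}), this proves the claim. We also have $G_h(\det\cdot\,\Phi)=DG_h(\Phi)$ by (\ref{eq sym}). Now (\ref{eq closed}) follows from (\ref{eq cocycle}).

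For the modularity, write $\one(\cdot)$ for the indicator of a condition, and define a linear map by
\begin{equation*}
H(\Phi)=\frac{(-1)^\gamma}N\Bigl(\one(a=0,\alpha=1,\delta=0)\,e^{\beta,\gamma}_{b,-c}+\one(c=0,\gamma=1,\beta=0)\,e^{\alpha,\delta}_{a,d}\Bigr).
\end{equation*}
We will show that
\begin{equation}\label{eq lowering}
\low G_h(\Phi)=G_h(\Omega\Phi)+H(\Phi)-H(\Phi|h).
\end{equation}
The functions $\Phi_l^-$ satisfy the same hypotheses as the $\Phi_l$, so (\ref{eq lowering}) implies $\low F=0$, as required. Again it suffices to treat $h=S,T$ and a monomial $\Phi$.

The function $\Phi|S$ is $(-1)^{\alpha+\gamma}$ times the monomial with exponents $(\beta,\alpha,\delta,\gamma)$ and classes $(b,-a,d,-c)$. By (\ref{eq sym}),
\begin{equation*}
-H(\Phi|S)=\frac{(-1)^\gamma}N\Bigl(\one(d=0,\delta=1,\alpha=0)\,e^{\beta,\gamma}_{b,-c}+\one(b=0,\beta=1,\gamma=0)\,e^{\alpha,\delta}_{a,d}\Bigr).
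\end{equation*}
Apply Lemma \ref{lem quasi} to the two factors of $G_S(\Phi)$. The general rule gives $G_S(\Omega\Phi)$, and the four exceptional cases give $H(\Phi)-H(\Phi|S)$.

The function $\Phi|T$ is $m^\alpha(n-m)^\beta m'^\gamma(n'-m')^\delta$ on the classes $(a,a+b,c,c+d)$. Hence
\begin{align*}
N\bigl(H(\Phi)-H(\Phi|T)\bigr)={}&(-1)^\gamma\Bigl(\kappa^\alpha_a\,\beta\,e^{\beta-1,\gamma+\delta}_{b,-c}-\one(a=0,\alpha=1,\delta>0)\,e^{\beta,\gamma+\delta}_{b,-c}\Bigr)\\
&-(-1)^\beta\Bigl(\kappa^\gamma_c\,\delta\,e^{\alpha+\beta,\delta-1}_{a,d}-\one(c=0,\gamma=1,\beta>0)\,e^{\alpha+\beta,\delta}_{a,d}\Bigr),\\
NG_T(\Omega\Phi)={}&(-1)^\gamma\Bigl(\kappa^\alpha_a\frac{\beta\gamma}{\delta+1}e^{\beta-1,\gamma+\delta}_{b,-c}+\one(a=0,\alpha=1,\delta>0)\,e^{\beta,\gamma+\delta}_{b,-c}\Bigr)\\
&-(-1)^\beta\Bigl(\kappa^\gamma_c\frac{\alpha\delta}{\beta+1}e^{\alpha+\beta,\delta-1}_{a,d}+\one(c=0,\gamma=1,\beta>0)\,e^{\alpha+\beta,\delta}_{a,d}\Bigr).
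\end{align*}
By Lemma \ref{lem quasi}, the sum of these two expressions is $N\low G_T(\Phi)$. Indeed, the exceptional case of that lemma occurs only when $\Phi$ has degree $0$ and $a=c=0$, and then the two exceptional terms cancel.
\end{proof}

\begin{cor}\label{cor closed}
Let $N\geq3$, and let $Z=\sum_l\lambda^{(l)}\{\tau_0,h_l\tau_0\}$, with $\lambda^{(l)}\in\Sym^k\Q^2$ and $h_l\in\Gamma(N)$, represent any class in $H_1(\Gamma(N),\Sym^k\Q^2)$. Then
\begin{equation*}
\int_Z\Eis^{k_1,k_2,j}_\DD(u,v)=(-1)^{k_1}C\,L'(F,-j),
\end{equation*}
where $F$ is given by Theorem \ref{thm closed} with $\Phi_l=\Phi_{\lambda^{(l)}}$. It is a modular form of weight $k+2$ with rational coefficients, and depends on $j$ only through its parity.
\end{cor}

\begin{proof}
For $h\in\Gamma(N)$ we have $\Phi_\lambda|h=\Phi_{\lambda h}$. So the cycle condition $\sum(\lambda^{(l)}h_l-\lambda^{(l)})=0$ implies the one in Theorem \ref{thm closed}. Symmetric tensors are spanned by $k$-th powers of vectors, for which $\Omega\Phi_\lambda=0$. Now set $s=0$ in (\ref{eq closed}) and use Lemma \ref{lem dictionary}.
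\end{proof}

\subsection{Closed geodesics}

Let $u=(a,b)$ and $v=(c,d)$ be nonzero, and let $h\in\Gamma(N)$ be hyperbolic. Its fixed points are conjugate real quadratic numbers $\xi>\xi'$. Replacing $h$ by $h^{-1}$ if needed, we assume that $\xi$ is attracting. Let $\varepsilon$ be the unit defined by $h\binom\xi1=\varepsilon\binom\xi1$. Let $\mathcal S$ be the set of pairs
\begin{equation*}
\mu_1\in a\xi+b+N(\Z\xi+\Z),\qquad\mu_2\in c\xi'+d+N(\Z\xi'+\Z)
\end{equation*}
with $\Nm(\mu_1\mu_2)<0$, taken modulo $(\mu_1,\mu_2)\sim(\varepsilon\mu_1,\varepsilon^{-1}\mu_2)$.

\begin{thm}\label{thm geodesic}
The series
\begin{equation*}
F=\sum_{(\mu_1,\mu_2)\in\mathcal S}\sgn(\Nm\mu_1)\,q^{|\Tr(\mu_1\mu_2/(\xi-\xi'))|}
\end{equation*}
is a modular form of weight $2$ on $\Gamma_1(N^2)$, and $\int_{\tau_0}^{h\tau_0}\eta(g_u,g_v)=\pi L'(F,0)$.
\end{thm}

\begin{proof}
Let $\Phi=\chi_u\otimes\chi_v$. The form $\omega_\Phi$ is closed and $h$-invariant, so we may take $\tau_0$ on the axis of $h$. Integrate (\ref{eq expand}) term by term from $\tau_0$ to $h\tau_0$. The group $h^\Z$ acts freely on the matrices $M$, and $\varpi_{Mh}=h^*\varpi_M$. So each orbit contributes $\int_{\xi'}^\xi\varpi_M$.

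Put $\mu_1=m\xi+n$ and $\mu_2=m'\xi'+n'$, with conjugates $\mu_1',\mu_2'$. Then $M\mapsto Mh$ becomes $(\mu_1,\mu_2)\mapsto(\varepsilon\mu_1,\varepsilon^{-1}\mu_2)$, and
\begin{equation*}
\det M=\frac{\mu_1\mu_2-\mu_1'\mu_2'}{\xi-\xi'},\qquad M\xi=\frac{\mu_1}{\mu_2'},\qquad M\xi'=\frac{\mu_1'}{\mu_2}.
\end{equation*}
By (\ref{eq intersection}), the integral is $0$ if $\Nm(\mu_1\mu_2)>0$, and is $\sgn(\mu_1\mu_2)\sgn(\mu_1'\mu_2)=\sgn(\Nm\mu_1)$ otherwise. Hence $\int_{\tau_0}^{h\tau_0}\omega_\Phi=\pi\Lambda(F,s)$ for large $s$. By Theorem \ref{thm closed}, there is a constant $a_0$ such that $a_0+F$ is modular. Then $\Lambda(F,s)$ has residue $-a_0$ at $s=0$. Since $\Phi$ is regular, $a_0=0$, and we conclude by setting $s=0$.
\end{proof}

The terms of $F$ with $\mu_1\mu_2/(\xi-\xi')$ totally positive, and those with $\mu_1\mu_2/(\xi-\xi')$ totally negative, form the non-constant parts of the diagonal restrictions of two Hilbert Eisenstein series of weight $(1,1)$; compare \cite{dpv,branchereau}. From this point of view, \cite[Thm 1]{bru16} is the case of the split algebra $\Q\times\Q$.

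\subsection{Arbitrary curves}\label{sec curves}

Let $\Gamma$ be a subgroup of finite index of $\SL_2(\Z)$, not necessarily a congruence subgroup, and let $f$ be a modular unit for $\Gamma$. The norm $\prod_{h\in\Gamma\backslash\SL_2(\Z)}f\circ h$ is a unit on the affine line, hence a constant. We say that $f$ is \emph{normalized} if this constant has absolute value $1$. This can always be achieved by scaling $f$.

For a primitive vector $w=(0,1)h^{-1}$ with $h\in\SL_2(\Z)$, let $\phi_f(w)\in\Q$ be the leading exponent of the $q$-expansion of $f\circ h$. Put $\phi_f(w)=0$ if $w$ is not primitive. Then $\phi_f$ is bounded, it depends only on the divisor of $f$, and $\phi_f|h=\phi_{f\circ h}$. In particular $\phi_f\in\PP$.

\begin{thm}\label{thm curves}
Let $f$ and $g$ be normalized modular units for $\Gamma$, and let $\Theta=\Theta_{\phi_f\otimes\phi_g}$ be as in Definition \ref{def theta}. Then $\Theta$ has rational coefficients. The series $L(\Theta,s)$ converges absolutely for $\Re s>2$ and extends to a meromorphic function on $\C$, holomorphic at $s=2$. We have
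\begin{equation*}
\int_0^{i\infty}\eta(f,g)=\pi^3L(\Theta,2).
\end{equation*}
\end{thm}

\begin{proof}
Consider the coefficient of $q^r$. By (\ref{eq generic}), the number of matrices without zero entry which contribute to it is $O(r^{1+\varepsilon})$. If $m=0$, then $n=\pm1$ and $m'=\pm r$. The function $\phi_g(m',\cdot)$ then has a period $L=O(r)$, and (\ref{eq hurwitz}) gives
\begin{equation*}
\sideset{}{^*}\sum_{n'}\sgn(n')\phi_g(m',n')=-2\sum_{n'\bmod L}\phi_g(m',n')\overline B_1(n'/L).
\end{equation*}
The other positions of the zero entry are similar. So the coefficient is rational and is $O(r^{1+\varepsilon})$.

The series $E_f(\tau,s)=\frac12\sum_w\phi_f(w)\rho_w^s$ is a linear combination of the Eisenstein series of $\Gamma$, taken at $s/2$. We use the following facts from Selberg's theory \cite[Thm 3.4 and Chap.~6]{iwaniec}. The series $E_f$ is meromorphic on $\C$. At $s=2$ it has at most a simple pole, with residue independent of $\tau$. For $h\in\SL_2(\Z)$ we have
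\begin{equation}\label{eq selberg}
E_f(h\tau,s)=\phi_{f\circ h}(0,1)\,y^{s/2}+c_h(s)\,y^{1-s/2}+R_h(\tau,s),
\end{equation}
where $R_h$ and its derivatives decay exponentially, locally uniformly in $s$ away from the poles.

Since the norm of $f$ is constant, we have $\sum_{h\in\Gamma\backslash\SL_2(\Z)}E_f(h\tau,s)=0$. So the residue at $s=2$ vanishes. By (\ref{eq equiv}) and (\ref{eq selberg}), the function $\log|f|+2\pi E_f(\cdot,2)$ is harmonic and bounded on $\Gamma\backslash\h$, hence constant (compare \cite{scholl}). Its trace is zero because $f$ is normalized, so the constant is zero. Taking $N=1$ in \S\ref{sec real}, this reads $\log|f|=2\pi^2\E_{\phi_f}(\cdot,2)$.

The first two terms of (\ref{eq selberg}) do not depend on $x$. So the restriction of $\omega_{\phi_f\otimes\phi_g}$ to the imaginary axis decays exponentially at both ends. Its integral is thus meromorphic in $s$ and holomorphic at $s=2$. By Proposition \ref{pro key} it equals $\pi(2\pi)^{-s}\Gamma(s)L(\Theta,s)$. At $s=2$ we get $\int_0^{i\infty}\eta(f,g)=4\pi^4\cdot\pi(2\pi)^{-2}L(\Theta,2)$.
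\end{proof}

\begin{remark}
Let $\mathcal X$ be any smooth projective connected curve over $\overline\Q$, with finitely many nonzero rational functions on it. By Belyi's theorem in the form \cite[Thm 2.5]{mochizuki}, there is a map $\mathcal X\to\mathbf P^1$, unramified outside $\{0,1,\infty\}$, which sends their zeros and poles into $\{0,1,\infty\}$. The functions are then modular units for some $\Gamma\subset\Gamma(2)$. The homology of $\mathcal X(\C)$ relative to the cusps is generated by the paths $h\{0,\infty\}$, and $\int_{h0}^{h\infty}\eta(f,g)=\int_0^{i\infty}\eta(f\circ h,g\circ h)$. Scaling $f$ by a constant $c$ adds only the elementary term $\log|c|\,\dd\arg g$ to $\eta(f,g)$. So Theorem \ref{thm curves} computes the regulator of every element of $K_2(\mathcal X)$. When $\Gamma$ is not a congruence subgroup, we do not claim that $\Theta$ is related to modular forms, or $L(\Theta,s)$ to the $L$-function of $\mathcal X$.
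\end{remark}

\end{document}
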